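\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ch}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact binding threshold and symmetry of $p$-wave droplets of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two objects that repel on contact can still bind if their attraction
reaches far enough. An optical example is the two-lobed $p$-wave droplet,
or dipole soliton, formed by beams with orbital angular momentum $\pm1$ in
a focusing nonlocal medium. Here we determine exactly when this state
forms in the distributed loss model, with no ansatz and no expansion of
the interaction. We prove that a dipole exists if and only if the decay
length of its field is shorter than the nonlocal length. We also prove
that the $p$-wave channel has a ground state if and only if the scaled
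power exceeds $2\int Q^2\approx62$, where $Q$ is the positive solution of
$-\nabla^2Q+Q=Q^2$ in the plane. Every such ground state is real up to a
phase and has one straight nodal line, and the set of ground states is
stable against perturbations of the same parity. Symmetry, existence and
stability are obtained for all higher angular momenta as well.
\end{abstract}

\maketitle

\section{Introduction}
Self-bound matter often has a minimum size. A drop of an ultracold Bose
mixture, for instance, holds together only above a critical number of
atoms \cite{Petrov}. Thresholds of this kind test our understanding of
the binding mechanism, since they mark the point where attraction and
repulsion are evenly matched. They are also where trial functions are
least reliable, and they can seldom be found exactly.

In optics the beam power takes the place of the atom number, and a
nonlocal nonlinearity can bind out-of-phase lobes that would repel in a
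Kerr medium. Such multipoles have been observed in thermal media
\cite{Rotschild} and studied numerically, together with their rotating
relatives \cite{Lopez,Skupin,Lashkin,Ye}. A threshold power for their
formation was reported in Ref.~\cite{Lashkin}. Westerberg {\it et al.}
\cite{Westerberg} interpreted the two-lobed state as a $p$-wave droplet.
Using a multipole expansion, a trial function and simulations, they argued
that an equal mixture of orbital angular momenta (OAM) $\pm1$ minimises
the pseudo-energy and is protected by symmetry. Their expansion assumes a
beam much narrower than the nonlocal length, so it does not describe how
the droplet unbinds.

Rigorous results are most complete for nodeless beams
\cite{Panayotaros}. The stationary equations coincide with those of
quadratic solitons \cite{Nikolov}, for which Zhao {\it et al.}
\cite{Zhao} obtained ground states and certain symmetric multi-pulse
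solutions, and Chen and Wang \cite{ChenWang} recently proved uniqueness of
the positive solution. Lv and Zhang \cite{LvZhang} found the sharp mass
threshold of the nodeless ground state in three dimensions. As for states
with nodes, one-dimensional multi-pulses are known to bifurcate where the
decay lengths of the two fields coincide \cite{Yew}. For unscreened
power-law interactions, Ghimenti and Van Schaftingen \cite{Ghimenti}
constructed solutions that are odd across a prescribed hyperplane, and Xia
and Wang \cite{Xia} treated several hyperplanes. The attraction then
always wins at large distance, so there is no threshold.

In this work we locate the threshold of the two-dimensional $p$-wave
droplet exactly, in both propagation constant and power. We also derive
its nodal line instead of imposing it, by minimising over all complex odd
fields, vortices included. To our knowledge the two nonexistence
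statements that make the thresholds sharp, the value of the critical
power, and this classification of minimisers are new. The existence and
stability arguments adapt established methods
\cite{Ghimenti,Lions,CazenaveLions}.

Section~\ref{sec:model} sets up the model and states the results, and
Section~\ref{sec:energy} collects exact relations for the pseudo-energy.
We find the shape of the ground states and show that they bind in
Section~\ref{sec:config}. The thresholds are shown to be sharp in
Section~\ref{sec:critical}. High powers and dynamics are the subjects of
Sections~\ref{sec:high} and \ref{sec:dyn}, and we conclude in
Section~\ref{sec:conc}. Two compactness arguments are deferred to the
appendices.

\section{Photon fluid model}\label{sec:model}
Without absorption, the envelope $E$ of Ref.~\cite{Westerberg} obeys
\begin{gather}
i\partial_zE=-\frac{1}{2k_0}\nabla^2E-\frac{k_0}{n_0}\Delta n\,E,
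\nonumber\\
(1-\sigma^2\nabla^2)\Delta n=\gamma|E|^2 ,
\end{gather}
with wave number $k_0$, background index $n_0$, nonlocal length $\sigma$
and nonlinear coefficient $\gamma>0$. We measure transverse lengths in
units of $\sigma$, and set $t=z/2k_0\sigma^2$ and
$u=(2k_0^2\sigma^2\gamma/n_0)^{1/2}E$. This gives
\begin{equation}\label{eq:nls}
i\partial_tu=-\nabla^2u-vu,\qquad v=K*|u|^2,
\end{equation}
where $K(x)=K_0(|x|)/2\pi$ is the Green's function of $1-\nabla^2$. It is
positive and radially decreasing, and has unit integral. We write
$x=(x_1,x_2)$, or $(r,\phi)$ in polar coordinates, and unmarked integrals
run over the plane. Let
\begin{gather}
N=\int|u|^2,\quad T=\int|\nabla u|^2,\quad D=\int v|u|^2,\nonumber\\
A=\int|\nabla v|^2,\qquad B=\int v^2 .
\end{gather}
For every field $D=A+B$ and $\int v=N$. The physical power is
$P=n_0N/2k_0^2\gamma$, and the pseudo-energy is a positive multiple of
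\begin{equation}
\En=T-D/2 .
\end{equation}

We work in the space $H^1$ of complex fields with finite $N$ and $T$.
Ladyzhenskaya's inequality $\|u\|_4^4\le2NT$ gives
$D\le\|K\|_2N\|u\|_4^2\le CN^{3/2}T^{1/2}$. At fixed power, $\En$ is
therefore bounded below and controls $T$. By the standard theory of
Hartree equations \cite{Cazenave}, Eq.~\eqref{eq:nls} has a unique global
solution for any input in $H^1$, and it conserves $N$ and $\En$.

Stationary states $e^{i\mu t}u(x)$, with $u\in H^1$, satisfy
\begin{equation}\label{eq:stat}
-\nabla^2u+\mu u=vu,\qquad-\nabla^2v+v=|u|^2 .
\end{equation}
Their pseudo-chemical potential is $\mu_*=-\mu/2k_0\sigma^2$, and their
decay length is $\sigma/\sqrt\mu$. Iterating Eq.~\eqref{eq:stat} shows
that all derivatives of $u$ and $v$ are square integrable, which justifies
the integrations by parts below.

Propagation does not preserve a superposition of OAM $\pm\ell$, since it
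generates the other odd multiples of $\ell$. It does preserve the
\textit{channel}
\begin{equation}
\Ch_\ell=\{u\in H^1:\ u(r,\phi+\pi/\ell)=-u(r,\phi)\},
\end{equation}
for $\ell=1,2,\dots$. The $p$-wave channel $\Ch_1$ consists of all fields
with $u(-x)=-u(x)$. It contains every trial state
$f(r)(e^{i\phi}+\delta e^{-i\phi})$ of Ref.~\cite{Westerberg}. We also put
$\Ch_0=H^1$, and define
\begin{equation}
e_\ell(N)=\inf\{\En(u):\ u\in\Ch_\ell,\ N(u)=N\}.
\end{equation}
A field attaining this infimum is a \textit{ground state} of the channel,
and solves Eq.~\eqref{eq:stat} for some $\mu$. The ratio $e_\ell(N)/N$ is
an infimum of affine functions of $N$, so it is concave and continuous.

By a \textit{$2\ell$-pole} we mean a real solution of Eq.~\eqref{eq:stat}
that is positive for $|\phi|<\pi/2\ell$ and odd under reflection in each
line on which $\cos\ell\phi=0$. A \textit{dipole} ($\ell=1$) is thus odd
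in $x_1$ and positive for $x_1>0$. It need not minimise anything.

Finally, let $Q$ be the unique positive radial decaying solution of
$-\nabla^2Q+Q=Q^2$ \cite{Kwong}, and let $N_Q=\int Q^2$. This function
saturates the sharp Gagliardo--Nirenberg inequality \cite{Weinstein}
\begin{equation}\label{eq:GN}
\int|f|^3\le\frac{3}{\sqrt{2N_Q}}\,\|\nabla f\|_2\,\|f\|_2^2,
\qquad f\in H^1 .
\end{equation}
A Gaussian $f$ gives $N_Q\le81\pi/8\approx31.8$. The literature value is
$N_Q\approx31.0$ \cite{ChenWard}, but no proof below uses it. We shall
prove the following.

\textit{(i) Shape.} For every $\ell\ge1$ and every power, each ground
state of $\Ch_\ell$ is a $2\ell$-pole, up to a rotation and a constant
phase.

\textit{(ii) Cutoff.} A dipole with a given $\mu$ exists if and only if
$\mu>1$. For $\ell\ge2$, a $2\ell$-pole exists for every $\mu>1$.

\textit{(iii) Critical power.} The channel $\Ch_1$ has a ground state if
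and only if $N>2N_Q$, that is,
\begin{equation}\label{eq:Pc}
P>P_c=\frac{n_0N_Q}{k_0^2\gamma}.
\end{equation}
Otherwise $e_1(N)=2e_0(N/2)$, the pseudo-energy of two infinitely distant
beams. For $\ell\ge2$, ground states exist whenever $P>\ell P_c$.

\textit{(iv) Stability.} For $\ell\ge1$ and $P>\ell P_c$, the set of
ground states of $\Ch_\ell$ is stable in $H^1$, for all propagation
distances, against perturbations in $\Ch_\ell$.

\section{Pseudo-energy of stationary states}\label{sec:energy}
\subsection{Scaling identities}
Multiplying Eq.~\eqref{eq:stat} by $u^*$ gives $D=T+\mu N$. Rescaling the
amplitude of a stationary state therefore yields
\begin{equation}\label{eq:amp}
\En(\sqrt s\,u)=\En(u)-\mu N(s-1)-\tfrac12D(s-1)^2 .
\end{equation}
The dilation $u\to\lambda u(\lambda x)$ preserves the channel and the
power. It sends $T$ to $\lambda^2T$, and $D$ to
\begin{equation}\label{eq:dil}
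\int\frac{d^2k}{(2\pi)^2}\,
\frac{\lambda^2|\hat\rho(k)|^2}{1+\lambda^2k^2},\qquad\rho=|u|^2,
\end{equation}
whose derivative at $\lambda=1$ is $2B$. Every ground state thus obeys
\begin{equation}\label{eq:virial}
B=2T,\qquad\mu N=T+A,\qquad\En=-A/2 .
\end{equation}

The pair $u=v=Q$ solves Eq.~\eqref{eq:stat} with $\mu=1$. The Pohozaev
identity for $Q$ gives $D=\int Q^3=3N_Q/2$, and hence $T=N_Q/2$. It
follows that
\begin{equation}\label{eq:EQ}
\En(\sqrt p\,Q)=N_Q\left(\frac p2-\frac{3p^2}{4}\right).
\end{equation}

\subsection{A single lobe}\label{sec:single}
Let us first find the power at which an isolated lobe acquires $\mu>1$.
This step is the planar counterpart of an argument in
Ref.~\cite{LvZhang}. Take any field of power $N_Q$. H\"older's inequality,
Eq.~\eqref{eq:GN} for both $u$ and $v$, and the inequality of arithmetic
and geometric means give
\begin{align}
D\le\|u\|_3^2\|v\|_3
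&\le\tfrac32(2T)^{1/3}(2A)^{1/6}B^{1/3}N_Q^{1/6}\nonumber\\
&\le T+\tfrac12(A+B)+\tfrac14N_Q .
\end{align}
Since $A+B=D$, this says that $\En\ge-N_Q/4=\En(Q)$. Thus $Q$ is a ground
state of $\Ch_0$.

For $N>N_Q$, Eq.~\eqref{eq:EQ} shows that $e_0(N)<0$, so $\Ch_0$ has a
ground state $w$ (Appendix~\ref{app:conv}). Let $\mu$ be its propagation
constant. Applying Eq.~\eqref{eq:amp} first to $w$ and then to $Q$, we
find
\begin{align}
e_0(N_Q)&\le e_0(N)+\mu(N-N_Q),\nonumber\\
e_0(N)&<e_0(N_Q)-(N-N_Q).
\end{align}
Adding these shows that $\mu>1$ whenever $N>N_Q$.

\subsection{Fixed propagation constant}
To prescribe $\mu>0$ instead of the power we use
\begin{equation}
J_\mu=\frac{T+\mu N}{\sqrt D},\qquad
j_\ell(\mu)=\inf_{\Ch_\ell\setminus\{0\}}J_\mu .
\end{equation}
Here $j_\ell>0$, because $D\le\|u\|_4^4\le2NT$. After multiplication by a
suitable constant, a minimiser solves Eq.~\eqref{eq:stat} with the given
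$\mu$. A minimiser always exists for $\ell=0$
(Appendix~\ref{app:conv}). We treat the two minimisation problems in
parallel.

\section{Ground-state configurations}\label{sec:config}
\subsection{Shape}\label{sec:shape}
Let $u$ attain $e_\ell(N)$ or $j_\ell(\mu)$, with $\ell\ge1$. We compare
it with a real field built by a signed version of two-point rearrangement
\cite{Brock}.

A rotation multiplies $\int|u|^2e^{2i\ell\phi}$ by a phase, so we may
choose axes in which
\begin{equation}\label{eq:axes}
\int|u|^2\sin2\ell\phi=0 .
\end{equation}
Write $u=a+b$, with $a$ even and $b$ odd under $\phi\to-\phi$. Since
$u\in\Ch_\ell$, the part $a$ is odd across the line $\phi=\pi/2\ell$,
while $b$ is even across it. Thus $a$ vanishes where $\cos\ell\phi=0$, and
$b$ vanishes where $\sin\ell\phi=0$. The fields
\begin{equation}
\tilde a=|a|\sgn(\cos\ell\phi),\qquad\tilde b=|b|\sgn(\sin\ell\phi)
\end{equation}
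therefore lie in $\Ch_\ell$ and have the parities of $a$ and $b$. Set
$\tilde u=\tilde a+\tilde b$. Cross terms vanish by parity, so
$N(\tilde u)=N(u)$ and
\begin{equation}\label{eq:Tineq}
T(\tilde u)=T(|a|)+T(|b|)\le T(a)+T(b)=T(u).
\end{equation}

The two intensities are $|u|^2=\rho_e+\psi$ and
$\tilde u^2=\rho_e+\tilde\psi$, where
\begin{equation}
\rho_e=|a|^2+|b|^2,\quad\psi=2\,\mathrm{Re}(a^*b),\quad
\tilde\psi=2\tilde a\tilde b .
\end{equation}
Consider the wedge $S=\{0<\phi<\pi/2\ell\}$, whose $4\ell$ mirror images
tile the plane. Across both of its edges $\rho_e$ is even, while $\psi$
and $\tilde\psi$ are odd. Even and odd parts do not interact, and the
method of images gives
\begin{multline}\label{eq:Dineq}
D(\tilde u)-D(u)\\
=4\ell\iint_{S\times S}G(x,y)
\big[\tilde\psi(x)\tilde\psi(y)-\psi(x)\psi(y)\big].
\end{multline}
Here $G$ is the Dirichlet Green's function of $1-\nabla^2$ in $S$, which
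is strictly positive by the maximum principle. In $S$ we have
$|\psi|\le2|a||b|=\tilde\psi$, so the integrand is nonnegative.

Since $u$ is a minimiser, so is $\tilde u$. Moreover,
Eq.~\eqref{eq:Tineq} is an equality, and the bracket in
Eq.~\eqref{eq:Dineq} vanishes on $S\times S$. Integrating this bracket
against $\sin2\ell\phi_x\sin2\ell\phi_y$ and using Eq.~\eqref{eq:axes}, we
obtain
\begin{equation}
\Big(\int_S\tilde\psi\sin2\ell\phi\Big)^2
=\Big(\int_S\psi\sin2\ell\phi\Big)^2=0 .
\end{equation}
As $\sin2\ell\phi>0$ in $S$, it follows that $|a||b|=0$ everywhere.

The index profile $K*\tilde u^2=K*\rho_e$ is now even in $\phi$. Hence
$\tilde a$ and $\tilde b$ separately solve the linear Schr\"odinger
equation obeyed by $\tilde u$. One of them is nonzero, and a rotation by
$\pi/2\ell$ exchanges their roles, so we may take it to be $\tilde a$. It
is nonnegative for $|\phi|<\pi/2\ell$, and therefore strictly positive
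there by the strong maximum principle. This forces $b=0$. Equality in
Eq.~\eqref{eq:Tineq} then reads $\int|u|^2|\nabla\arg u|^2=0$ over that
sector. The phase is constant there, and by the channel symmetry
$u=e^{i\theta}\tilde a$ in the whole plane.

This proves (i). In particular, the OAM components $\pm\ell$ of a ground
state have equal modulus at every radius, and a vortex is never a ground
state of $\Ch_\ell$. The variational finding $|\delta|=1$ of
Ref.~\cite{Westerberg} is thus exact, for any ratio of beam size to
nonlocal length.

\subsection{Binding}\label{sec:bind}
A beam in $\Ch_\ell$ can break into $2\ell$ equal fragments. To describe
this, take a field supported in a disc of radius $R$ and centre it at
distance $R/\sin(\pi/2\ell)$ from the axis. Add its images under rotation
by multiples of $\pi/\ell$, with alternating signs. The result lies in
$\Ch_\ell$, and neighbouring discs just touch. Both $N$ and $T$ are
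additive, while $D$ exceeds the sum of its parts. Compactly supported
fields are dense in $H^1$, so
\begin{equation}\label{eq:fission}
e_\ell(N)\le2\ell\,e_0\!\left(\frac{N}{2\ell}\right),\qquad
j_\ell(\mu)\le\sqrt{2\ell}\,j_0(\mu).
\end{equation}

We claim that the first inequality is strict for $N>2\ell N_Q$, and the
second for $\mu>1$. The argument follows the idea of
Ref.~\cite{Ghimenti}, although here two exponential tails compete. Let $w$
attain $e_0(N/2\ell)$ or $j_0(\mu)$, respectively. We may take $w>0$, by
passing to $|w|$ and using the strong maximum principle. In both cases $w$
solves Eq.~\eqref{eq:stat} with $\mu>1$, in the first by
Section~\ref{sec:single}. Fix $1<\nu<\sqrt\mu$. Because $v\to0$ at
infinity, comparison with $e^{-\nu r}$ and interior gradient estimates
give $w+|\nabla w|\le Ce^{-\nu r}$.

Now cut $w$ off between the radii $R-1$ and $R$, and restore its power.
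This changes $T$ and $D$ by $O(Re^{-2\nu R})$. In the arrangement above,
the unit discs about two neighbouring centres add to $D$ at least
\begin{equation}
cK_0(2R+2)\ge c'R^{-1/2}e^{-2R},
\end{equation}
with $c,c'>0$ independent of large $R$. Since $\nu>1$, the gain exceeds
the cost for large $R$, which proves the claim.

Whenever one of the inequalities \eqref{eq:fission} is strict, the
corresponding infimum is attained. Indeed, a minimising sequence
(normalised to $D=1$ in the case of $J_\mu$) is bounded in $H^1$, so a
subsequence converges weakly. Its limit is nonzero by
Appendix~\ref{app:frag}, and the convergence is then strong by
Appendix~\ref{app:conv}. Together with Section~\ref{sec:shape}, this gives
all the existence statements in (ii) and (iii).

\section{Binding threshold}\label{sec:critical}
Comparing tails says nothing about lobes at short distance, which might
bind earlier. We now show that this does not happen in the $p$-wave
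channel. Throughout this section $u$ is a dipole, $\Omega$ is the
half-plane $x_1>0$, and $\Sigma$ is the nodal line $x_1=0$. On $\Sigma$ we
have $u=0$, $\partial_1v=0$ and $v>0$.

\subsection{Balance of forces}\label{sec:force}
For a real function $f\in H^2(\Omega)$ and a constant $m$, integration by
parts gives the Rellich-type identity (cf.\ Ref.~\cite{Esteban})
\begin{multline}\label{eq:rellich}
2\int_\Omega(-\nabla^2f+mf)\,\partial_1f\\
=\int_\Sigma\big[(\partial_1f)^2-(\partial_2f)^2-mf^2\big].
\end{multline}
Define
\begin{equation}
F=\int_\Sigma\big[(\partial_2v)^2+v^2\big]>0 .
\end{equation}
Applied to $u$ and to $v$, Eq.~\eqref{eq:rellich} yields
$\int_\Omega v\,\partial_1(u^2)=\int_\Sigma(\partial_1u)^2$ and
$\int_\Omega u^2\partial_1v=-F/2$. The left-hand sides add up to
$\int_\Omega\partial_1(u^2v)=0$, so
\begin{equation}\label{eq:balance}
\int_\Sigma(\partial_1u)^2=\frac F2 .
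\end{equation}
This is the exact competition of forces in the droplet. Diffraction at the
node pushes the lobes apart, and the tension of the index field pulls them
together.

We next introduce the index profile that would arise if the two lobes
heated the medium with opposite signs, $g=K*(u|u|)$, and put $h=v-g$. With
$\bar y=(-y_1,y_2)$, we have in $\Omega$
\begin{align}
g(x)&=\int_\Omega\big[K(x-y)-K(x-\bar y)\big]u^2(y)\,d^2y>0,\nonumber\\
h(x)&=2\int_\Omega K(x-\bar y)\,u^2(y)\,d^2y>0 .
\end{align}
Both lie in $H^3$, since $u|u|\in H^1$. In $\Omega$ they satisfy
$(1-\nabla^2)g=u^2$ and $(1-\nabla^2)h=0$. On $\Sigma$ we have $g=0$,
$h=v$ and $\partial_1h=-\partial_1g$. Equation~\eqref{eq:rellich} for $h$
therefore reads
\begin{equation}\label{eq:gflux}
\int_\Sigma(\partial_1g)^2=F .
\end{equation}
On the other hand, Eq.~\eqref{eq:stat} gives
\begin{equation}\label{eq:comp1}
(-\nabla^2+1+u)(u-g)=(h+1-\mu)\,u\quad\text{in }\Omega .
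\end{equation}

Suppose that $\mu\le1$. The right-hand side of Eq.~\eqref{eq:comp1} is
then positive, and $u-g$ vanishes on $\Sigma$. Testing the equation with
the negative part of $u-g$ shows that $u\ge g$ in $\Omega$. Hence
$\partial_1u\ge\partial_1g\ge0$ on $\Sigma$. Equations~\eqref{eq:balance}
and \eqref{eq:gflux} now give $F/2\ge F$, which is impossible. Every
dipole therefore has $\mu>1$, and the proof of (ii) is complete.

\subsection{Critical power}\label{sec:power}
Let $u$ be a ground state of $\Ch_1$, and put $p=N/2N_Q=P/P_c$. By (i) and
(ii) we may take $u$ to be a dipole with $\mu>1$. We use the identity
\begin{equation}
(-\nabla^2+1+u)(v-u)=(\mu-1)\,u ,
\end{equation}
which was applied to positive solutions in Refs.~\cite{ChenWang,LvZhang}.
Its right-hand side is positive in $\Omega$, and $v-u>0$ on $\Sigma$.
Testing with the negative part as before, and then reflecting, we find
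that $|u|\le v$ everywhere.

We now derive three estimates for $X=\int v^3$ and $Y=\int|u|^3$. Note
that the constant in Eq.~\eqref{eq:GN} equals $3\sqrt{p/N}$.

First, we apply Eq.~\eqref{eq:GN} to each lobe separately. A lobe carries
half of $N$ and half of $T$, so
\begin{equation}\label{eq:one}
Y\le3\sqrt{pNT/2}.
\end{equation}

Second, we apply it to $u+v$. As $u$ is odd and $v$ is even, all terms odd
in $u$ integrate to zero, and
\begin{align}
X+3D=\int(u+v)^3&\le3\sqrt{\frac{p(T+A)}{N}}\,(N+B)\nonumber\\
&\le3p(T+A)+\frac{3(N+B)^2}{4N}.\label{eq:two}
\end{align}

Third, let $s=|u|$. Since $s\le v$, we have
\begin{equation}
4v(v+2s)-3(v+s)^2=(v-s)(v+3s)\ge0 .
\end{equation}
The Cauchy--Schwarz inequality and $\int v=N$ then give
\begin{align}
(B-N)^2&=\Big[\int(v-s)(v+s)\Big]^2\nonumber\\
&\le\int(v-s)^2(v+2s)\int\frac{(v+s)^2}{v+2s}\nonumber\\
&\le\frac{4N}{3}\,(X-3D+2Y).\label{eq:three}
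\end{align}

Eliminating $X$ between Eqs.~\eqref{eq:two} and \eqref{eq:three} leaves
\begin{equation}
6D-2Y\le3p(T+A)+3B .
\end{equation}
With $D=T+\mu N$ and Eq.~\eqref{eq:virial}, this becomes
$3(2-p)\mu N\le2Y$. Equation~\eqref{eq:one} then implies
\begin{equation}\label{eq:key}
(2-p)\,\mu\le\sqrt{2pT/N}.
\end{equation}

It remains to bound $T$. By Eqs.~\eqref{eq:fission} and \eqref{eq:EQ},
\begin{equation}
\En(u)\le2\En(\sqrt p\,Q)=N\left(\frac12-\frac{3p}4\right).
\end{equation}
Equation~\eqref{eq:virial} thus gives
$T=\mu N+2\En\le N(\mu+1-3p/2)$. For $p\le2$ we may square
Eq.~\eqref{eq:key}, with the result $(2-p)^2\mu^2\le2p\mu+2p-3p^2$.
Equivalently,
\begin{equation}\label{eq:final}
4(1-p)^2+(\mu-1)\big[(2-p)^2(\mu+1)-2p\big]\le0 .
\end{equation}
For $p\le1$ and $\mu>1$ the left-hand side is strictly positive. There is
consequently no ground state for $P\le P_c$. By Section~\ref{sec:bind},
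the first inequality in Eq.~\eqref{eq:fission} must then be an equality
for $\ell=1$. This completes the proof of (iii).

We can also see how the droplet unbinds. As $P$ decreases to $P_c$,
Eq.~\eqref{eq:final} forces $\mu\to1$. The ground states form a minimising
sequence for $e_1(2N_Q)$, which is not attained. By
Appendix~\ref{app:conv} they tend weakly to zero, so their power leaves
every fixed disc. Their pseudo-energy meanwhile tends to $2\En(Q)$, that
of two free lobes.

\section{High-power properties}\label{sec:high}
The leading behaviour at high power can also be found exactly. We split
the Fourier integral for $D$ at $k^2=N$, using $|\hat\rho|\le N$ at low
momenta and $\|u\|_4^4\le2NT$ at high momenta. This gives
$D\le N^2\ln(1+N)/4\pi+2T$, so that every field obeys
\begin{equation}
\En\ge-\frac{N^2}{8\pi}\ln(1+N).
\end{equation}
Conversely, take any profile $w\in\Ch_\ell$ of unit power, with intensity
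$\rho_w$, and let $u_N(x)=Nw(\sqrt N x)$. This beam has power $N$ and
$T=N^2T(w)$. For each $\epsilon>0$,
\begin{equation}
D(u_N)\ge\frac{N^2}{4\pi}\ln(1+\epsilon^2N)
\min_{|k|\le\epsilon}|\hat\rho_w(k)|^2 .
\end{equation}
The minimum tends to one as $\epsilon\to0$. Hence, for every $\ell\ge0$,
\begin{equation}\label{eq:asym}
e_\ell(N)\sim\En(u_N)\sim-\frac{N^2\ln N}{8\pi},\qquad N\to\infty .
\end{equation}
The binding pseudo-energy per unit power therefore grows without bound,
whereas the energy per particle of an ordinary liquid saturates. The
liquid analogy of Ref.~\cite{Westerberg} should be understood at fixed
power.

\section{Dynamics}\label{sec:dyn}
Let $N>2\ell N_Q$, and let $\mathcal M$ be the set of ground states of
$\Ch_\ell$ at this power. Statement (iv) means that for every $\epsilon>0$
there is an $\eta>0$ such that, for all inputs $u(0)\in\Ch_\ell$,
\begin{equation}
\mathrm{dist}(u(0),\mathcal M)<\eta\ \Rightarrow\
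\sup_t\,\mathrm{dist}(u(t),\mathcal M)\le\epsilon ,
\end{equation}
with distances measured in $H^1$. We argue as in
Ref.~\cite{CazenaveLions}. If this failed, there would be inputs $u_n(0)$
approaching $\mathcal M$, and distances $t_n$ with
$\mathrm{dist}(u_n(t_n),\mathcal M)>\epsilon$. By the conservation laws,
$u_n(t_n)$ is a minimising sequence in $\Ch_\ell$.
Section~\ref{sec:bind} shows that a subsequence converges to an element of
$\mathcal M$, which is a contradiction. The allowed perturbations may
carry net OAM. Since $\mathcal M$ contains all orientations of the lobes,
such a beam is free to rotate while it stays close to $\mathcal M$.

We can also treat beams far from a ground state. Suppose that an input in
$\Ch_\ell$ lies below the fragmentation energy,
\begin{equation}\label{eq:trap}
\En(u(0))<2\ell\,e_0(N/2\ell).
\end{equation}
Then there are $R,\eta>0$ such that
\begin{equation}
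\int_{r<R}|u(t)|^2\ge\eta\quad\text{for all }t .
\end{equation}
Otherwise some sequence $u(t_n)$ would tend weakly to zero, and
Appendix~\ref{app:frag} would contradict Eq.~\eqref{eq:trap}.

By Eq.~\eqref{eq:asym}, the right-hand side of Eq.~\eqref{eq:trap} behaves
as $-N^2\ln N/16\pi\ell$. The condition therefore holds for $u_N$ at
sufficiently high power, whatever the profile $w\in\Ch_\ell$. In
particular, a suitably focused and sufficiently intense input
$f(r)(e^{i\phi}+\delta e^{-i\phi})$ keeps a self-bound core for ever. This
holds for every $\delta$, including the pure vortex.

\section{Conclusions}\label{sec:conc}
We have shown that dipoles of the distributed loss model exist precisely
for $\mu_*<-1/2k_0\sigma^2$, and that the $p$-wave channel has a ground
state precisely for $P>n_0N_Q/k_0^2\gamma$. The two-lobed shape and the
protection by symmetry, inferred in Ref.~\cite{Westerberg} from an
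approximate calculation, hold exactly over this whole range of powers.
They also extend to every higher angular momentum.

Some questions remain open. For $\ell\ge2$ we have shown only that the
conditions $\mu>1$ and $P>\ell P_c$ are sufficient. The critical power
refers to ground states, so we have not excluded dipoles of higher
pseudo-energy with $\mu>1$ and $P\le P_c$. Nor have we proved uniqueness
of the ground-state profile. Perturbations that break the channel symmetry
are not covered by (iv), and numerical work indicates that static dipoles
are usually weakly unstable when all perturbations are allowed
\cite{Skupin,Ye}. Finally, near threshold the beam is not small compared
with $\sigma$. A test of Eq.~\eqref{eq:Pc} therefore requires a medium
much wider than its nonlocal length.

\appendix
\section{Fragmentation}\label{app:frag}
Let $\ell\ge1$, and let $u_n\in\Ch_\ell$ be bounded in $H^1$ and tend
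weakly to zero. We construct fields $w_n\in H^1$ with
\begin{align}
N(u_n)&=2\ell N(w_n)+o(1),\nonumber\\
D(u_n)&=2\ell D(w_n)+o(1),\label{eq:split}\\
T(u_n)&\ge2\ell\,T(w_n)-o(1).\nonumber
\end{align}
If $N(u_n)\to N>0$, this and the continuity of $e_0$ imply
$\liminf\En(u_n)\ge2\ell\,e_0(N/2\ell)$. If $D(u_n)=1$, it implies
$\liminf J_\mu(u_n)\ge\sqrt{2\ell}\,j_0(\mu)$. These are the two facts
used in the main text.

Call a union of $2\ell$ equally spaced rays from the origin a star. Fix
$R\ge1$ and $M$ distinct stars. Their $R$-neighbourhoods are disjoint
outside a fixed disc, and the power of $u_n$ in that disc tends to zero by
Rellich's compactness theorem. For each $n$, one of the stars, $\Gamma$,
therefore has power at most $C/M+o(1)$ in its $R$-neighbourhood. Here and
below $C$ is independent of $n$, $M$ and $R$.

Let $\chi(x)=\min\{1,\mathrm{dist}(x,\Gamma)/R\}$. Then
\begin{align}
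T(\chi u_n)&\le T(u_n)+C/R,\nonumber\\
\|(1-\chi)u_n\|_2^2&\le C/M+o(1).
\end{align}
By Ladyzhenskaya's inequality, $\|(1-\chi)u_n\|_4^4$ obeys a bound of the
second type as well. Since $D$ is Lipschitz on bounded subsets of $L^4$,
replacing $u_n$ by $\chi u_n$ changes $N$ and $D$ by at most
$CM^{-1/4}+o(1)$.

The star cuts $\chi u_n$ into $2\ell$ pieces in $H^1$, which are equal up
to rotation and sign. Let $w_n$ be one of them. If $x$ and $y$ lie in
different sectors, then $\chi(x)\le|x-y|/R$. The interaction between
different pieces is thus at most
\begin{equation}
R^{-2}N(u_n)^2\sup_x|x|^2K(x)\le C/R^2 .
\end{equation}
Letting $M$ and $R$ grow sufficiently slowly with $n$ gives
Eq.~\eqref{eq:split}.

\section{Convergence of minimising sequences}\label{app:conv}
Let $\ell\ge0$, and let $u_n\in\Ch_\ell$ be a minimising sequence. This
means either that $N(u_n)\to N$ and $\En(u_n)\to e_\ell(N)$, or that
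$D(u_n)=1$ and $J_\mu(u_n)\to j_\ell(\mu)$. We show that if $u_n$ tends
weakly to some $u\ne0$, then it converges in $H^1$, so that $u$ is a
minimiser.

Put $f_n=u_n-u$. Each of $N$, $T$ and $D$, evaluated at $u_n$, equals the
sum of its values at $u$ and $f_n$ up to $o(1)$. For $N$ and $T$ this
follows from weak convergence. For $D$, note that $f_n$ is bounded in
$L^4$ and tends to zero locally in $L^4$. Hence $u^*f_n\to0$ in $L^2$ and
$|f_n|^2\to0$ weakly in $L^2$, which removes all the cross terms.

Consider first the problem at fixed power. If $f\in\Ch_\ell$ has power
$0<m\le N$, using $\sqrt{N/m}\,f$ as a trial field gives
\begin{equation}
\En(f)\ge\frac mN\,e_\ell(N)+\frac12\Big(\frac Nm-1\Big)D(f).
\end{equation}
We apply this to $u$ and to $f_n$, add the results and pass to the limit.
This yields $[N/N(u)-1]D(u)\le0$, so $N(u)=N$. Then $N(f_n)\to0$, and
hence $D(f_n)\to0$. Finally $e_\ell(N)=\En(u)+\lim T(f_n)$ and
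$\En(u)\ge e_\ell(N)$ force $T(f_n)\to0$.

At fixed $\mu$, the same decomposition gives
\begin{equation}
j_\ell\ge j_\ell\big[\sqrt{D(u)}+\sqrt{1-D(u)}\,\big].
\end{equation}
Since $D(u)>0$, we must have $D(u)=1$. Then $T(u)+\mu N(u)\ge j_\ell$, and
so $T(f_n)+\mu N(f_n)\to0$.

For $\ell=0$ a nonzero weak limit can be arranged in the cases we need. If
$e_0(N)<0$, or if $D(u_n)=1$, then $\|u_n\|_4^4\ge D(u_n)$ stays away from
zero. By Lions' lemma \cite{Lions}, a bounded sequence in $H^1$ that does
not tend to zero in $L^4$ has, after translations, a subsequence with a
nonzero weak limit. Thus $e_0(N)$ is attained when it is negative, and
$j_0(\mu)$ is attained for all $\mu>0$.

\begin{thebibliography}{99}
\bibitem{Petrov} D.~S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302
(2015).
\bibitem{Rotschild} C. Rotschild, M. Segev, Z. Xu, Y.~V. Kartashov,
L. Torner, and O. Cohen, Opt. Lett. \textbf{31}, 3312 (2006).
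\bibitem{Lopez} S. Lopez-Aguayo {\it et al.}, Opt. Lett. \textbf{31}, 1100
(2006); arXiv:nlin/0512053.
\bibitem{Skupin} S. Skupin, O. Bang, D. Edmundson, and W. Krolikowski,
Phys. Rev. E \textbf{73}, 066603 (2006); arXiv:nlin/0603014.
\bibitem{Lashkin} V.~M. Lashkin, A.~I. Yakimenko, and O.~O. Prikhodko,
\textit{Two-dimensional nonlocal multisolitons}, arXiv:nlin/0607062.
\bibitem{Ye} F. Ye, Y.~V. Kartashov, and L. Torner, Phys. Rev. A
\textbf{77}, 043821 (2008); arXiv:0803.4398.
\bibitem{Westerberg} N. Westerberg, K.~E. Wilson, C.~W. Duncan, D. Faccio,
E.~M. Wright, P. \"Ohberg, and M. Valiente, \textit{Self-bound droplets of
light with orbital angular momentum}, arXiv:1801.08539.
\bibitem{Panayotaros} P. Panayotaros and T.~R. Marchant, Physica D
\textbf{268}, 106 (2014).
\bibitem{Nikolov} N.~I. Nikolov, D. Neshev, O. Bang, and
W.~Z. Kr\'olikowski, Phys. Rev. E \textbf{68}, 036614 (2003).
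\bibitem{Zhao} L. Zhao, F. Zhao, and J. Shi, Calc. Var. Partial Differ.
Equ. \textbf{54}, 2657 (2015).
\bibitem{ChenWang} R. Chen and J. Wang, \textit{Uniqueness and
nondegeneracy of positive solutions for a quadratic Schr\"odinger system},
arXiv:2612.05010.
\bibitem{LvZhang} Z. Lv and Y. Zhang, \textit{The Yukawa--Hartree problem
at fixed mass: sharp binding threshold, uniqueness of ground states, and
screened boson stars}, arXiv:2612.10957.
\bibitem{Yew} A.~C. Yew, A.~R. Champneys, and P.~J. McKenna, J. Nonlinear
Sci. \textbf{9}, 33 (1999); A.~C. Yew, J. Differ. Equ. \textbf{173}, 92
(2001).
\bibitem{Ghimenti} M. Ghimenti and J. Van Schaftingen, J. Funct. Anal.
\textbf{271}, 107 (2016); arXiv:1503.06031.
\bibitem{Xia} J. Xia and Z.-Q. Wang, Calc. Var. Partial Differ. Equ.
\textbf{58}, 85 (2019).
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{1}, 109 and 223 (1984).
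\bibitem{CazenaveLions} T. Cazenave and P.-L. Lions, Commun. Math. Phys.
\textbf{85}, 549 (1982).
\bibitem{Cazenave} T. Cazenave, \textit{Semilinear Schr\"odinger
Equations} (American Mathematical Society, Providence, 2003).
\bibitem{Kwong} M.~K. Kwong, Arch. Ration. Mech. Anal. \textbf{105}, 243
(1989).
\bibitem{Weinstein} M.~I. Weinstein, Commun. Math. Phys. \textbf{87}, 567
(1983).
\bibitem{ChenWard} The constant $\int_0^\infty Q^2r\,dr\approx4.93$ is
standard in the theory of reaction-diffusion spots; see, e.g., W. Chen and
M.~J. Ward, SIAM J. Appl. Dyn. Syst. \textbf{10}, 582 (2011).
\bibitem{Brock} F. Brock and A.~Yu. Solynin, Trans. Amer. Math. Soc.
\textbf{352}, 1759 (2000).
\bibitem{Esteban} M.~J. Esteban and P.-L. Lions, Proc. Roy. Soc. Edinburgh
A \textbf{93}, 1 (1982).
\end{thebibliography}

\end{document}
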